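# Complex hyperbolic disc orbibundles over turnovers: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Botós and Grossi constructed two-dimensional families of complex hyperbolic structures on disc orbibundles over spheres with three cone points. Finite covers give such structures on trivial and cotangent disc bundles over closed surfaces. Their proof uses polyhedra bounded by bisectors and a numerical check for each example. We give one short argument that treats all their non-rigid orbibundles and infinitely many others. It constructs an equivariant holomorphic curve outside the ball whose tangent lines fibre the ball. It needs no fundamental polyhedron, no computer and no non-abelian Hodge theory.

## 1. Introduction

Let $\mathbb B\subset\mathbb{CP}^2$ be the complex hyperbolic plane, let $G=\mathrm{PU}(2,1)$, and let $H$ be the Poincaré disc. Suppose $\chi=-1+\sum_{j=1}^3 1/n_j<0$. The turnover group
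$$\Gamma=\langle g_1,g_2,g_3\mid g_1^{n_1}=g_2^{n_2}=g_3^{n_3}=g_3g_2g_1=1\rangle$$
acts on $H$, with $g_j$ the rotation by $-2\pi/n_j$ about a point $z_j$. The quotient $\Sigma=S^2(n_1,n_2,n_3)$ has Euler characteristic $\chi$. A disc orbibundle over $\Sigma$ is the quotient of a disc bundle over $H$ by a lift of this action.

**Theorem.** *Let $k_1,k_2,k_3$ be integers with $0\le k_j\le n_j-3$, and suppose that*
$$\kappa:=\sum_j\frac{k_j}{n_j}<\frac32|\chi|.\tag{$*$}$$
*Then there are an oriented disc orbibundle $L\to\Sigma$ with Euler number*
$$e=|\chi|-\kappa=1-\sum_j\frac{k_j+1}{n_j}$$
*and an open set $U\subset\operatorname{Hom}(\Gamma,G)/G$, homeomorphic to $\mathbb R^2$, with the following properties.*

1. *Every $[\rho]\in U$ is faithful, discrete and convex cocompact. The quotient $\mathbb B/\rho(\Gamma)$ is diffeomorphic to $L$ as an oriented orbifold, and the fibres lift to complex geodesics.*
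2. *Each $\rho(g_j)$ is regular elliptic. It rotates the base direction by $-2\pi/n_j$ and the fibre by $2\pi(k_j+1)/n_j$.*
3. *The Toledo invariant is $\tau=-2\kappa/3$. In particular $3\tau=2(e+\chi)$.*
4. *Distinct points of $U$ give non-isometric orbifolds.*

Since $e/\chi=\kappa/|\chi|-1$, condition $(*)$ says exactly that $e/\chi<1/2$.

**Corollary.** *Every rational number in $[-1,1/2)$ is the ratio $e/\chi$ of such a two-dimensional family. In particular, there are complex hyperbolic structures on trivial and on cotangent disc bundles over closed surfaces.*

*Proof.* Take $n_1=n_2=n_3=n\ge4$. Then $e/\chi=\frac{k_1+k_2+k_3}{n-3}-1$, and the numerator can be any integer in $[0,\frac32(n-3))$. For example, with $n=4$, the choice $k=(1,0,0)$ gives $e=0$, and $k=(0,0,0)$ gives $e=-\chi$. Passing to a torsion-free subgroup of finite index preserves $e/\chi$, and an oriented disc bundle over a closed oriented surface is determined by its Euler number. ∎

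### Previous results

Goldman, Kapovich and Leeb [GKL] constructed complex hyperbolic disc bundles with every admissible even Toledo invariant. Anan'in, Grossi and Gusevskii [AGG] constructed examples from rigid representations of turnover groups. Anan'in and Gusevskii [AGu] found a trivial bundle.

The main result of Botós and Grossi [BG], announced in their abstract and detailed in their Section 5, is the existence of two-dimensional families as above. They find 3464 lists $(n_j,k_j)$ with $3\le n_j\le15$ and $0\le k_j\le n_j-3$. For all these lists they report the rotation angles in (2), the Euler number $1-\sum(k_j+1)/n_j$, and $e/\chi\in\{-1\}\cup(-0.63,\,0.49)$. **So every one of their lists satisfies $(*)$, and the Theorem contains their result.**

Their proof parametrizes the representations and builds quadrangles of bisectors using the transversality theory of [AGG]. It then verifies inequalities numerically and applies a Poincaré polyhedron theorem. The Euler number requires a further deformation lemma and a study of the holonomy of triangles of bisectors. Botós and Franco [BF] later gave a simpler construction with $e=0$ over a sphere with five cone points, again using bisectors and a computer.

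There is also an analytic approach, for closed surface groups. Loftin and McIntosh [LM] described equivariant minimal surfaces in $\mathbb B$ by Higgs bundles. Bronstein [Br] obtained almost-Fuchsian examples in large genus. Bronstein, Davalo and Li [BDL, Theorem A] prove the Anosov property for a large class of cyclic Higgs bundles, which includes the type underlying our construction. They use the non-abelian Hodge correspondence, maximum-principle estimates and nested cones. They also cite a thesis of Virgilio on the case of $\mathrm{SU}(1,n)$. I have not seen that thesis, and it may overlap with Sections 3–5.

### What is new

The contribution is a short, self-contained proof of the Botós–Grossi theorem, together with its extension from a finite list to the whole range $(*)$. This range is optimal for the stated invariants. Indeed, by Toledo [To], $|\tau|\le|\chi|$, with equality only when a complex geodesic is invariant.

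Discreteness and the bundle structure come together from one application of the Cauchy–Schwarz inequality. The only nonlinear analysis is a monotone iteration between two explicit barriers, and no estimate on the solution is needed afterwards. The invariants $e$ and $\tau$ are one-line integrals.

The ingredients have precedents:

- System (3) below is the Hitchin–Simpson equation for a variation of Hodge structure of type $(1,1,1)$ [Si, LM].
- The barriers follow Kazdan and Warner [KW]. Monotone iteration for Toda systems appears in [GL].
- Building fibred geometric structures from such data is an idea found in [CTT] and [Fi].
- The dimension count is Weil's [We].

No theorem from these papers or from [BG] is used in the proof.

## 2. Conventions

Give $\mathbb C^3$ the form $\langle v,w\rangle=v_1\bar w_1-v_2\bar w_2+v_3\bar w_3$, so that $\mathbb B$ is the set of negative lines. If $\langle v,v\rangle=-1$, the tangent space at $[v]$ is identified with the positive definite space $v^\perp$. The real part of the form is the metric, and the imaginary part is $\omega$. As in [BG],
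$$\tau(\rho)=\frac2\pi\int_\Sigma c^*\omega$$
for any smooth $\rho$-equivariant map $c:H\to\mathbb B$.

An element of $G$ is *regular elliptic* if it fixes a point of $\mathbb B$ and has three distinct eigenvalues. Its eigenlines are then orthogonal, one negative and two positive. A representation is *irreducible* if it fixes no point of $\mathbb{CP}^2$. By polarity it then preserves no projective line.

On $H$ we use the coordinate $z=x+iy$ and the metric $\sigma|dz|^2$, where $\sigma=(1-|z|^2)^{-2}$. Put $\Delta=\sigma^{-1}\partial_z\partial_{\bar z}$. Then $\Delta\log\sigma=2$, and Gauss–Bonnet gives $\int_\Sigma2\sigma\,dx\,dy=\pi|\chi|$. Fix a smooth compactly supported function $\varphi\ge0$ on $H$ with $\sum_{\gamma\in\Gamma}\varphi\circ\gamma=1$.

The group $\Gamma$ has a torsion-free normal subgroup of finite index. So $\Gamma$-invariant functions on $H$ are functions on a closed surface that are invariant under a finite group. We use elliptic regularity and two standard linear facts for such functions:

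- $\Delta\psi=f$ is solvable when $f$ has mean zero.
- For $M>0$, the operator $(M-\Delta)^{-1}$ exists and preserves order.

## 3. A fibration criterion

A *splitting* for $\rho:\Gamma\to G$ is a triple of smooth $\rho$-equivariant maps $p,c,q:H\to\mathbb{CP}^2$ that are pairwise orthogonal at each point, with $c$ negative. We use the same letters for smooth lifts to $\mathbb C^3$ with $\langle p,p\rangle=\langle q,q\rangle=1=-\langle c,c\rangle$. Call the splitting *transverse* if
$$|\langle dp(\xi),c\rangle|>|\langle dp(\xi),q\rangle|\qquad\text{for all nonzero }\xi\in TH.\tag{1}$$
Both sides are independent of the lifts and are $\Gamma$-invariant.

The Hermitian line bundle $N=\operatorname{Hom}(\mathbb Cc,\mathbb Cq)$ over $H$ carries an action of $\Gamma$, because scalar matrices act trivially on it. Let $DN$ be its open unit disc bundle. The lifts identify $DN$ with $\{(z,w):z\in H,\ |w|<1\}$.

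**Lemma 1.** *For a transverse splitting, the equivariant map*
$$\Psi:DN\to\mathbb B,\qquad\Psi(z,w)=[c(z)+w\,q(z)],$$
*is a diffeomorphism taking fibres to complex geodesics. The representation $\rho$ is faithful, discrete and convex cocompact.*

*Proof.* By cocompactness, the difference between the two sides of (1) is at least $\varepsilon|\xi|$ for some $\varepsilon>0$. Along a path in $DN$ put $v=(c+wq)/\sqrt{1-|w|^2}$. Then $p$ is a unit vector in $v^\perp$. Cauchy–Schwarz in $v^\perp$ and the derivative of $\langle p,v\rangle=0$ give
$$\Big\|\frac{d}{dt}\Psi\Big\|\ \ge\ |\langle p,\dot v\rangle|\ =\ |\langle\dot p,v\rangle|\ \ge\ |\langle\dot p,c\rangle|-|\langle\dot p,q\rangle|\ \ge\ \varepsilon|\dot z|,\tag{2}$$
where $|\dot z|$ is the hyperbolic speed. Thus $\ker d\Psi$ is tangent to the fibres. But $\Psi$ maps the fibre over $z$ diffeomorphically onto the complex geodesic $\mathbb P(p(z)^\perp)\cap\mathbb B$. So $\Psi$ is a local diffeomorphism.

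Pull back the metric of $\mathbb B$ by $\Psi$. On a bounded subset of $DN$, the point $\Psi(z,w)$ stays bounded, and by (2) so does $z$. Hence $\operatorname{artanh}|w|=\operatorname{dist}(c(z),\Psi(z,w))$ is bounded too. Bounded sets are therefore relatively compact, and the metric is complete. A local isometry from a complete manifold is a covering. Since $DN$ is connected and $\mathbb B$ is simply connected, $\Psi$ is a diffeomorphism.

Now (2) gives
$$\operatorname{dist}\big(c(z),\rho(\gamma)c(z)\big)\ge\varepsilon\operatorname{dist}(z,\gamma z)\qquad\text{for all }z\in H,\ \gamma\in\Gamma.$$
So $\rho$ is faithful and discrete, and its orbit map is a quasi-isometric embedding. The last property is equivalent to convex cocompactness. ∎

We shall construct a splitting for which the right side of (1) is zero.

## 4. Two conformal metrics

By Weierstrass's theorem there is a holomorphic function $s$ on $H$ that vanishes to order exactly $k_j$ on the orbit $\Gamma z_j$ and has no other zeros. Each quotient $(s\circ\gamma)/s$ is holomorphic and nowhere zero.

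**Lemma 2.** *There are smooth real functions $X,Y$ on $H$ such that*
$$X_{z\bar z}=a:=e^{2X-Y},\qquad Y_{z\bar z}=b:=|s|^2e^{2Y-X},\tag{3}$$
*the tensors $a|dz|^2$ and $b|dz|^2$ are $\Gamma$-invariant, and*
$$\int_\Sigma a\,dx\,dy=\pi\Big(|\chi|-\frac\kappa3\Big),\qquad\int_\Sigma b\,dx\,dy=\pi\Big(|\chi|-\frac{2\kappa}3\Big).\tag{4}$$

*Proof.* The invariant function $h=\sum_\gamma(\varphi|s|^2)\circ\gamma$ has the form $|s|^2e^\eta$ with $\eta$ smooth. The function $\Delta\eta$ is invariant, since it equals $\Delta\log h$ off the zeros of $s$. As a distribution, $(\log h)_{z\bar z}$ is $\eta_{z\bar z}$ plus a mass $\pi k$ at each zero of order $k$. Its integral over a closed surface covering $\Sigma$ vanishes, so
$$\int_\Sigma\eta_{z\bar z}\,dx\,dy=-\pi\kappa.$$

We look for
$$X=u_1+\log\sigma+\tfrac13\eta,\qquad Y=u_2+\log\sigma+\tfrac23\eta,$$
with $u=(u_1,u_2)$ invariant. Then $a=\sigma e^{2u_1-u_2}$ and $b=\sigma he^{2u_2-u_1}$ have the required invariance. System (3) becomes
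$$\Delta u_j=E_j(u):=h_je^{2u_j-u_{3-j}}-f_j\qquad(j=1,2),\tag{5}$$
where $h_1=1$, $h_2=h$ and $f_j=2+\frac j3\Delta\eta$. We have
$$\int_\Sigma f_j\,\sigma\,dx\,dy=\pi\Big(|\chi|-\frac{j\kappa}3\Big)>0.$$
This is the only use of $(*)$. Integrating (5) gives (4), so it remains to solve (5).

Choose constants $m_j>0$ such that $m_jh_j-f_j$ has mean zero, and solve $\Delta\psi_j=m_jh_j-f_j$. Put $u^\pm=(\psi_1\pm C,\psi_2\pm C)$. Then $E_j(u^\pm)=h_je^{2\psi_j-\psi_{3-j}\pm C}-f_j$. So for a large constant $C$ we have, componentwise,
$$E(u^-)\le\Delta u^-,\qquad\Delta u^+\le E(u^+).\tag{6}$$

The function $E_j$ is non-increasing in $u_{3-j}$, and $\partial E_j/\partial u_j$ is bounded on the region $u^-\le u\le u^+$. Hence for large $M$ the map
$$\Phi(u)=(M-\Delta)^{-1}\big(Mu-E(u)\big)$$
preserves order on this region. By (6), $u^-\le\Phi(u^-)$ and $\Phi(u^+)\le u^+$. The iterates $\Phi^n(u^+)$ therefore decrease and stay above $u^-$. By dominated convergence they tend in $L^2$ to a bounded invariant fixed point of $\Phi$. This is a bounded weak solution of (5), and it is smooth by elliptic regularity. ∎

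## 5. The representation

For a real function $f$ put $\theta_f=\frac12(\partial f-\bar\partial f)$. This 1-form is imaginary, and $d\theta_f=-f_{z\bar z}\,dz\wedge d\bar z$. Define
$$\alpha=e^{X-Y/2}dz,\qquad\beta=s\,e^{Y-X/2}dz,\qquad
\Omega=\begin{pmatrix}\theta_X&\alpha&0\\ \bar\alpha&\theta_{Y-X}&\beta\\ 0&\bar\beta&-\theta_Y\end{pmatrix}.$$
The form $\Omega$ takes values in $\mathfrak{su}(2,1)$.

**Flatness.** We check that $d\Omega+\Omega\wedge\Omega=0$. The $(1,1)$ and $(3,3)$ entries vanish by (3), and the $(1,3)$ entry is $\alpha\wedge\beta=0$. The $(1,2)$ and $(2,3)$ entries are the equations
$$d\alpha+(\Omega_{11}-\Omega_{22})\wedge\alpha=0,\qquad d\beta+(\Omega_{22}-\Omega_{33})\wedge\beta=0.\tag{7}$$
They hold because $d\alpha=\bar\partial(X-\frac Y2)\wedge\alpha$ and, as $s$ is holomorphic, $d\beta=\bar\partial(Y-\frac X2)\wedge\beta$. The remaining entries vanish because the curvature lies in $\mathfrak{su}(2,1)$.

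Since $H$ is simply connected, there is a map $F:H\to\mathrm{SU}(2,1)$ with $F^{-1}dF=\Omega$. Its columns $p,c,q$ satisfy
$$dp=\theta_X\,p+\bar\alpha\,c,\qquad dc=\alpha\,p+\theta_{Y-X}\,c+\bar\beta\,q,\qquad dq=\beta\,c-\theta_Y\,q.\tag{8}$$
In particular $e^{-Y/2}q$ is holomorphic. The lines $\mathbb P(p^\perp)$ are the tangent lines of this holomorphic curve.

**Equivariance.** Let $\gamma\in\Gamma$. Since $|\alpha|^2$ and $|\beta|^2$ are invariant and $(s\circ\gamma)/s$ is holomorphic, we have
$$\gamma^*\alpha=\lambda_\gamma\alpha,\qquad\gamma^*\beta=\mu_\gamma\beta$$
for smooth functions $\lambda_\gamma,\mu_\gamma$ of modulus one. Regard $F$ and $K_\gamma=\operatorname{diag}(\lambda_\gamma,1,\bar\mu_\gamma)$ as maps to $G$.

The Maurer–Cartan form of $(F\circ\gamma)K_\gamma$ is flat and has the same off-diagonal entries as $\Omega$. These entries determine the diagonal, through (7) and the vanishing of the trace. Indeed, $\alpha$ and $\beta$ are nonzero on a dense set, and an imaginary 1-form whose wedge with $dz$ vanishes is zero. So this Maurer–Cartan form equals $\Omega$, and
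$$(F\circ\gamma)K_\gamma=\rho_0(\gamma)F\tag{9}$$
for a constant $\rho_0(\gamma)\in G$. Since $K_{\gamma\delta}=(K_\gamma\circ\delta)K_\delta$, the map $\rho_0$ is a homomorphism.

By (9), $(p,c,q)$ is a splitting for $\rho_0$. By (8), the left side of (1) is $|\alpha(\xi)|>0$ and the right side is $0$. Lemma 1 gives
$$\mathbb B/\rho_0(\Gamma)\cong L:=DN/\Gamma.$$
At $w=0$, in the basis $p,q$ of $c^\perp$, we have $d\Psi=(\alpha,\ dw+\bar\beta)$. So $\Psi$ preserves orientation.

**Rotation angles.** Put $\zeta_j=e^{-2\pi i/n_j}$. At $z_j$ we have $\lambda_{g_j}=\zeta_j$ and $\mu_{g_j}=\zeta_j^{k_j+1}$. By (9), the element $\rho_0(g_j)$ acts on the lines $p,c,q$ at $z_j$ with eigenvalues proportional to
$$\zeta_j,\qquad1,\qquad\zeta_j^{-(k_j+1)}.$$
These are distinct because $1\le k_j+1\le n_j-2$. So $\rho_0(g_j)$ is regular elliptic with the stated angles.

**Invariants.** Orthogonal projection of the derivative to the lines $c$ and $q$ induces an invariant unitary connection on $N$. Its connection form is $\Omega_{33}-\Omega_{22}=\theta_{X-2Y}$, and its curvature is $(2b-a)\,dz\wedge d\bar z$. Also $c^*\omega=(b-a)\,dx\wedge dy$ by (8). The Chern–Weil formula and (4) give
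$$e=\frac1\pi\int_\Sigma(2b-a)\,dx\,dy=|\chi|-\kappa,\qquad\tau=\frac2\pi\int_\Sigma(b-a)\,dx\,dy=-\frac{2\kappa}3.$$

**Irreducibility.** Suppose $\rho_0(\Gamma)$ fixes $[v]\in\mathbb{CP}^2$. Then $v$ is an eigenvector of a regular elliptic element, so $\langle v,v\rangle\ne0$. Hence $|\langle q,v\rangle|^2$ is $\Gamma$-invariant and attains its maximum. If it is not identically zero, then
$$\log|\langle q,v\rangle|^2=Y+\log|\langle e^{-Y/2}q,v\rangle|^2$$
is subharmonic, and it is non-constant because $Y_{z\bar z}=b>0$ almost everywhere. This contradicts the maximum principle. So $\langle q,v\rangle\equiv0$. Differentiating with (8) gives $\langle c,v\rangle\equiv0$ and then $\langle p,v\rangle\equiv0$. Thus $v=0$, a contradiction.

## 6. The two-dimensional family

Let $\mathcal R\subset\operatorname{Hom}(\Gamma,G)/G$ be the open set of classes of irreducible representations for which all three $I_j=\rho(g_j)$ are regular elliptic. We have shown that $[\rho_0]\in\mathcal R$.

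**Lemma 3.** *The space $\mathcal R$ is a Hausdorff surface, and it lifts locally to smooth families of representations.*

*Proof.* Let $C_j$ be the conjugacy class of $I_j$. It has dimension $8-2=6$. The eigenvalues of a lift of $I_j$ to $\mathrm{SU}(2,1)$ are $3n_j$-th roots of unity. So they, and the signs of the eigenlines, are locally constant in $\rho$. Near $\rho$, the space $\operatorname{Hom}(\Gamma,G)$ is therefore the fibre over $1$ of the product map $C_3\times C_2\times C_1\to G$.

The differential of this map has image
$$\operatorname{im}(1-\operatorname{Ad}I_3)+\operatorname{Ad}(I_3)\operatorname{im}(1-\operatorname{Ad}I_2)+\operatorname{Ad}(I_3I_2)\operatorname{im}(1-\operatorname{Ad}I_1).$$
A vector that is Killing-orthogonal to this image is fixed by $\operatorname{Ad}I_3$, hence by $\operatorname{Ad}I_2$, hence by $\operatorname{Ad}I_1$. By Schur's lemma it is zero. So the representations in question form a manifold of dimension $18-8=10$.

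The group $G$ acts properly on this manifold, because it acts properly on $\mathbb B$ and the fixed point of $I_1$ in $\mathbb B$ depends continuously and equivariantly on $\rho$. The action is also free. Indeed, an element $g\ne1$ centralizing $\rho(\Gamma)$ would fix that point. Its fixed set in $\mathbb B$ would then be a $\rho(\Gamma)$-invariant point or complex geodesic, contradicting irreducibility. So the quotient is a manifold of dimension $10-8=2$, and the quotient map has local sections. ∎

**Proof of the Theorem.** Take a smooth family $\rho_t$ through $\rho_0$, with $t$ in a small disc about $0\in\mathbb R^2$, that parametrizes a neighbourhood $U$ of $[\rho_0]$ in $\mathcal R$. Let $T(z)$ be the self-adjoint operator with eigenvalues $1,0,-1$ on $p(z),c(z),q(z)$. Put
$$T_t(z)=\sum_{\gamma\in\Gamma}\varphi(\gamma^{-1}z)\,\rho_t(\gamma)\,T(\gamma^{-1}z)\,\rho_t(\gamma)^{-1}.$$
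The sum is locally finite. The operator $T_t$ is self-adjoint, $\rho_t$-equivariant and smooth in $(t,z)$, and $T_0=T$.

For small $t$, the operator $T_t$ has three simple real eigenvalues near $1,0,-1$. Its eigenlines $p_t,c_t,q_t$ are orthogonal, $c_t$ is negative, and (1) holds. These statements hold on a compact fundamental set by continuity, and hence everywhere by equivariance. After shrinking $U$, Lemma 1 applies to every $\rho_t$.

The bundles $N_t$ form a Hermitian $\Gamma$-line bundle over $U\times H$. Averaging a unitary connection with $\varphi$ gives an invariant one. Parallel transport along the radii of $U$ then identifies each $N_t$ equivariantly with $N$. Hence $\mathbb B/\rho_t(\Gamma)\cong L$, and the orientations agree by continuity. The conjugacy classes of the $\rho_t(g_j)$ are constant, and $\tau$ is constant by Stokes' theorem. This proves parts 1–3.

Distinct points of $U$ are already distinct as marked structures. For part 4, note that an isometry between two quotients lifts to a holomorphic or antiholomorphic isometry of $\mathbb B$. So the two points lie in one orbit of the group $A=\operatorname{Out}(\Gamma)\times\mathbb Z/2$, where $\mathbb Z/2$ acts by complex conjugation. This group is finite, by the classical rigidity of triangle groups. It preserves $\mathcal R$, since automorphisms permute the conjugacy classes of the maximal finite subgroups $\langle g_j\rangle$.

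Choose a point of $U$ whose stabilizer $A_0\subset A$ has least order. Choose a disc $U'\subset U$ around it with $gU'\cap U'=\emptyset$ for all $g\in A\setminus A_0$. The stabilizer of each point of $U'$ is contained in $A_0$, so it equals $A_0$. Thus no two distinct points of $U'$ lie in one orbit. Replacing $U$ by $U'$ proves part 4. ∎

## 7. Remarks

**Two checks.** For $(n_j)=(5,5,5)$ and $(k_j)=(0,2,0)$, the Theorem gives $e=0$ and $\tau=-4/15$. These are the values computed numerically in the last section of [BG]. For $k=(0,0,0)$ one can take $s=1$ and $X=Y=\log2\sigma$. Then $a=b$, so the surface $c$ is Lagrangian. Its normal bundle is therefore its cotangent bundle, in agreement with $e=-\chi$.

**Dimension and rigidity.** The representations with regular generators that [BG] call generic are irreducible, so Lemma 3 also recovers their statement that this locus is two-dimensional.

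For completeness, here is their trace argument for rigidity when one generator, say $I_2$, has a repeated eigenvalue and the other two are regular. There are finitely many choices for the conjugacy classes of lifts to $\mathrm{SU}(2,1)$ with $I_3I_2I_1=1$. Fix one, and take $I_1=\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$. Then $I_2$ is a fixed linear combination of the identity and the orthogonal projector $Q$ onto a non-isotropic line. The real numbers $Q_{ii}$ sum to $1$, and $\sum\alpha_iQ_{ii}$ is determined by $\operatorname{tr}(I_2I_1)=\operatorname{tr}I_3^{-1}$. Three distinct points of a circle are affinely independent, so the $Q_{ii}$ are determined. This determines $Q$ up to diagonal unitary conjugation.

**Closed surfaces.** Lemmas 1 and 2, the construction of $\rho_0$, and the computation of $e$ and $\tau$ apply unchanged to any cocompact Fuchsian group and any invariant effective divisor of orbifold degree $\kappa<\frac32|\chi|$. On a closed surface of genus $g\ge2$, take $\kappa=0,\dots,3g-4$. Then every disc bundle with $1-g<e\le2g-2$ is complex hyperbolic. This includes the trivial and cotangent bundles in every genus. I claim no novelty for convex cocompactness in this case; see [BDL].

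**Scope.** The method proves the existence of the families but does not give matrices in closed form. It does not reproduce the numerical coordinates, the fundamental polyhedra, or the separate tables of rigid examples in [BG].
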